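# Strict presentations and butterflies for all ring stacks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aldrovandi proved that ring-like 1-stacks with strictly commutative addition are presented by crossed bimodules, and that their morphisms are butterflies. We remove both the strict commutativity hypothesis and the truncation hypothesis, over any site. For 1-stacks it suffices to replace rings by square rings. For n-stacks we determine the exact nilpotency class that the strict addition must be allowed to have. It is $2^{\varphi(n)}$, where $\varphi(n)$ counts the integers $1\le i\le n$ congruent to 1, 2, 3 or 7 modulo 8.

## 1. Introduction

### 1.1. Previous results

Aldrovandi [A1], building on [AN], studies monoids in the 2-category of strictly commutative Picard stacks. He shows that they form a 2-category equivalent to the bicategory of crossed bimodules and butterflies. Strict commutativity means that the symmetry $x+x\to x+x$ is the identity. It excludes basic examples, such as graded line bundles with the Koszul sign.

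The best related results that I know are the following.

* Aldrovandi [A2] drops strict commutativity, at the price of losing the strict multiplication. The product is encoded by biextensions with coherence data.
* Over a point, general categorical rings are classified by third Mac Lane cohomology [JP, Q], and their morphisms have a cohomological classification [QH]. Baues, Jibladze and Pirashvili [BJP] identify this cohomology with equivalence classes of linearly generated crossed extensions of square rings. Their theorem does not treat sheaves or compute groupoids of morphisms.
* Butterflies are available in semi-abelian categories [AMMV] and for commutative rings [D, H]. Tatar [T] treats strictly commutative Picard 2-stacks, without multiplication.

Connective ring spectra also have point-set models, such as Γ-rings. These have no strict addition, and so do not give presentations by complexes and extensions.

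### 1.2. The general theorem

Fix a small site $\mathcal C$. A **ring stack** is a presheaf $\mathcal R$ of connective $E_1$-ring spectra such that $\Omega^\infty\mathcal R$ is a hypercomplete sheaf. It is a **ring $n$-stack** if it is $n$-truncated, where $0\le n\le\infty$.

Connective 1-truncated spectra are symmetric Picard groupoids. Thus ring 1-stacks are monoids in symmetric Picard stacks, that is, stacks of arbitrary Ann-categories (see [E] for the axioms).

A **clone** $T$ will mean a Lawvere theory with a chosen group law and no constant other than $0$. Explicitly, it consists of:

* groups $T(k)$ for $k\ge0$, written additively but not necessarily abelian, with $T(0)=0$;
* variables $x_1,\dots,x_k\in T(k)$;
* associative and unital substitutions $T(k)\times T(l)^k\to T(l)$, written $f(g_1,\dots,g_k)$, which are additive in $f$.

It has **class $\le d$** if every $T(k)$ is nilpotent of class $\le d$. A ring $A$ gives the clone of linear forms, $T(k)=A^k$. Setting all variables but one equal to zero gives a homomorphism $T(k)\to T(1)^k$.

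For a simplicial sheaf of clones $R$, let $\mathrm N_qR=\bigcap_{i\ge1}\ker d_i$ be the Moore complex, with differential $d_0$. A quasi-isomorphism is a map inducing isomorphisms on its homology sheaves. We call $R$ a **presentation** if every $R(k)\to R(1)^k$ is a quasi-isomorphism. It has **length $n$** if $\mathrm N_qR=0$ for $q>n$.

For presentations $S,R$ of length $n\ge1$, an **$n$-butterfly** is a span $S\xleftarrow{\pi}E\xrightarrow{j}R$ of simplicial sheaves of clones such that $\pi$ is a quasi-isomorphism and
$$\mathrm N_qE\to \mathrm N_qS\times \mathrm N_qR$$
is an epimorphism for $1\le q<n$ and an isomorphism for $q\ge n$. With maps of spans they form a category $\mathsf B_n(S,R)$. For $n=1$ this is the condition defining Drinfeld's admissible correspondences [D].

**Theorem A.** Each presentation $R$ functorially determines a ring stack $[R]$, whose underlying stack is the one associated with $R(1)$.

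1. For $0\le n\le\infty$, every ring $n$-stack is equivalent to $[R]$ for some presentation $R$ of length $n$.
2. For $S,R$ of length $n\ge1$, the rule $E\mapsto[j][\pi]^{-1}$ gives an equivalence $|\mathsf B_n(S,R)|\simeq\operatorname{Map}([S],[R])$.

### 1.3. All stacks of Ann-categories

For $n=1$ the data can be made finite. A **square ring** $Q$ consists of a group $Q_e$ with a multiplicative monoid structure, an abelian group $Q_{ee}$, maps $H:Q_e\to Q_{ee}$ and $P:Q_{ee}\to Q_e$, and an operation $(x\otimes y)\cdot a\cdot z\in Q_{ee}$ for $x,y,z\in Q_e$ and $a\in Q_{ee}$. These satisfy a finite list of identities [BJP, §§2.2–2.3].

Our computations use the following ones. The map $P$ is a homomorphism into the centre, and with $(x|y)=H(x+y)-H(y)-H(x)$ we have
$$[x,y]=P(x|y),\qquad x(y+z)=xy+xz,\qquad (x+y)z=xz+yz+P((x\otimes y)\cdot Hz).\tag{1}$$
Rings are the square rings with $Q_{ee}=0$.

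By a **crossed square ring** $R_\bullet$ we mean a groupoid $s,t:G_R\rightrightarrows R$ in sheaves of square rings such that $(s,t):(G_R)_{ee}\to R_{ee}\times R_{ee}$ is an isomorphism. Put $M_R=\ker s$ and $\partial=t|_{M_R}$. Then $R_e$ acts on both sides of $(M_R)_e$ by multiplication with identity arrows. The paper [BJP] starts from $\partial$ and builds the groupoid; we take the groupoid as the definition.

A **butterfly** from $S_\bullet$ to $R_\bullet$ consists of a sheaf of square rings $E$, square ring maps $\pi:E\to S$ and $j:E\to R$, and additive maps $\kappa:M_S\to E$ and $\iota:M_R\to E$ commuting with $H$ and $P$. We require that

* $\pi\kappa=\partial$, $j\iota=\partial$ and $j\kappa=0$;
* $0\to M_R\xrightarrow{\iota}E\xrightarrow{\pi}S\to0$ is exact in both components;
* $\iota(m\,j(x))=\iota(m)x$, $\ \iota(j(x)m)=x\iota(m)$, $\ \kappa(l\,\pi(x))=\kappa(l)x$, and $\kappa(\pi(x)l)=x\kappa(l)$.

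Morphisms of butterflies are isomorphisms of $E$ commuting with the four maps.

**Theorem B.** Every ring 1-stack is presented by a crossed square ring. For any two crossed square rings, the groupoid of morphisms $[S_\bullet]\to[R_\bullet]$ is equivalent to the groupoid of butterflies. Composition corresponds to $(E',E)\mapsto(E'\times_SE)/M_S$. Hence the 2-category of all ring 1-stacks is equivalent to the bicategory of crossed square rings and butterflies, compatibly with restriction to each $\mathcal C/U$.

When the $ee$-components vanish, these are exactly the crossed bimodules and butterflies of [A1].

### 1.4. The optimal class

Put $\varphi(n)=\#\{1\le i\le n: i\equiv1,2,3,7 \pmod 8\}$.

**Theorem C.** Let $n<\infty$. Every ring $n$-stack on every site has a presentation of length $n$ and class $\le2^{\varphi(n)}$. Over a point, the truncated sphere spectrum $\tau_{\le n}\mathbb S$ has no presentation of smaller class, of any length.

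For $n=0,1,\dots,11$, the optimal classes are
$$1,\ 2,\ 4,\ 8,\ 8,\ 8,\ 8,\ 16,\ 16,\ 32,\ 64,\ 128.$$

To my knowledge, Theorems A–C are new beyond the cases listed in §1.1. The passage from theories to ring spectra is due to Schwede [S]. Spectra in groups of class two are studied in [BM]. Curtis's connectivity theorem [C], combined with §3, would give the weaker bound $2^n$. Our use of vanishing lines to control Postnikov sections follows Mathew [M].

## 2. Ring spectra as clones

A **theory** is a monad $T$ on the ∞-category of spaces that preserves sifted colimits. Write $T(k)$ for its value on $k$ points, and $U:\mathrm{Mod}_T\to\mathrm{Spc}$ for the forgetful functor from its algebras. We use two standard facts.

**(T1)** The contravariant functor $T\mapsto(\mathrm{Mod}_T\to\mathrm{Spc})$ is fully faithful. Its image consists of the conservative right adjoints that create sifted colimits. Equivalences and sifted colimits of theories are detected and computed on the spaces $T(k)$. The theories with all $T(k)$ discrete are the ordinary Lawvere theories. See [GGN, Appendix B] and [HA, §§3.2.3, 4.7.3].

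**(T2)** For a connective $E_1$-ring $A$, let $T_A$ be the theory of connective right $A$-modules, so that $T_A(k)=(\Omega^\infty A)^k$. The functor $A\mapsto T_A$ is fully faithful, and its image consists of the theories with $\mathrm{Mod}_T$ additive [HA, §§4.8.5, 7.1.2; SAG, §C.1.5]. It has a left adjoint $T\mapsto T^{st}$. Indeed, the free additive presentable ∞-category on $\mathrm{Mod}_T$ is that of its $E_\infty$-groups [GGN, §4], which again satisfies (T1).

Let $\Phi$ be a functor from pointed sets to pointed spaces preserving the point and filtered colimits. Write $\Phi^{st}$ for the spectrum with spaces $\Phi(S^m)$, where $\Phi$ is applied degreewise. For a pointed simplicial set $Y$, assembly gives an equivalence [BF, §4]
$$Y\wedge\Phi^{st}\simeq\Phi(Y\wedge-)^{st}.\tag{2}$$
Short exact sequences of group-valued functors give fibre sequences of spectra.

Suppose $T(0)\simeq *$, and let $c$ be the free algebra on one generator. Then $T^{st}$ is the endomorphism ring of $\Sigma^\infty c$ in the stabilization of $\mathrm{Mod}_T$. Since $c$ is compact, its underlying spectrum is represented by the spaces $U(\Sigma^mc)$. Since $U$ preserves realizations, this is $\Phi^{st}$, where $\Phi(K)$ is the free algebra on the pointed set $K$. The identification is natural in $T$.

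For $1\le d\le\infty$, let $\mathrm{Nil}_d$ be the theory of groups of class $\le d$, with $\mathrm{Nil}_\infty$ the theory of all groups. Define the $E_1$-ring
$$\mathbb S_d=\mathrm{Nil}_d^{st}.$$
Let $F(K)$ be the free group on a pointed set, and let $\gamma_r$ denote the lower central series. Milnor's equivalence $F(S^m)\simeq\Omega S^{m+1}$ gives $\mathbb S_\infty\simeq\mathbb S$. For finite $d$ we obtain a fibre sequence
$$I_d:=(\gamma_{d+1}F)^{st}\longrightarrow\mathbb S\longrightarrow\mathbb S_d .$$
Curtis [C] proved that if $G$ is an $m$-connected free simplicial group, $m\ge0$, then $\gamma_rG$ is $\lceil m+\log_2r\rceil$-connected. Applied to the groups $F(S^{m+1})$, this gives
$$\pi_kI_d=0\quad\text{for }k\le\log_2d.\tag{3}$$

Let $\mathcal T_d$ be the ∞-category of theories $T$ under $\mathrm{Nil}_d$ with $T(0)\simeq*$. Its discrete objects form the many-sorted variety $V_d$ of clones of class $\le d$. Let $\mathrm{Ani}(V_d)$ be the ∞-category of presheaves on the finitely generated free objects of $V_d$ that take finite coproducts to products.

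**Proposition 2.1.** There is an equivalence $\mathrm{Ani}(V_d)\simeq\mathcal T_d$ preserving the spaces $T(k)$.

*Proof.* Let $\Sigma$ be a finite set of symbols $\sigma$ with arities $k_\sigma\ge1$. The free object $\mathrm{Nil}_d\langle\Sigma\rangle$ of $V_d$ is the ordinary theory of groups $A$ of class $\le d$ equipped with pointed maps $A^{k_\sigma}\to A$. We show that it is also free in $\mathcal T_d$.

Let $F_d$ be the free functor from pointed spaces to $\mathrm{Mod}_{\mathrm{Nil}_d}$, and put
$$\Psi(A)=F_d\Big(\bigvee_\sigma(UA)^{k_\sigma}\Big).$$
This endofunctor preserves sifted colimits. Let $\mathcal D$ be the ∞-category of objects $A$ equipped with a map $\Psi(A)\to A$. The forgetful functor from $\mathcal D$ is conservative and creates limits and sifted colimits.

By Adámek's construction (see [GHK] for ∞-categories), the free object of $\mathcal D$ on $B\in\mathrm{Mod}_{\mathrm{Nil}_d}$ is the colimit of the sequence
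$$A_0=0,\qquad A_{i+1}=B\sqcup\Psi(A_i).$$
If $B$ is free on a finite set, induction shows that each $A_i$ is free on a set, and hence discrete. So the colimit is discrete. By (T1), $\mathcal D$ is the category of algebras of a discrete theory. Inspecting its discrete algebras identifies this theory with $\mathrm{Nil}_d\langle\Sigma\rangle$.

By (T1) again, a map $\mathrm{Nil}_d\langle\Sigma\rangle\to T$ in $\mathcal T_d$ is a lift of $\mathrm{Mod}_T\to\mathrm{Mod}_{\mathrm{Nil}_d}$ to $\mathcal D$. Such a lift is a family of pointed natural transformations $U^{k_\sigma}\to U$. Yoneda's lemma gives
$$\operatorname{Map}_{\mathcal T_d}(\mathrm{Nil}_d\langle\Sigma\rangle,T)\simeq\prod_\sigma\operatorname{fib}\big(T(k_\sigma)\to T(0)\big)\simeq\prod_\sigma T(k_\sigma).$$
Thus the finitely generated free clones are compact projective in $\mathcal T_d$, are closed under finite coproducts, and jointly detect equivalences. The proposition follows from [HTT, 5.5.8.22]. ∎

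Call $T\in\mathcal T_d$ **linear** if all the maps $T(k)\to T(1)^k$ are equivalences.

**Proposition 2.2.** The linear objects of $\mathcal T_d$ form an ∞-category equivalent to that of connective $E_1$-rings under $\mathbb S_d$.

*Proof.* Let $T$ be linear. Since $T(0)\simeq*$, the ∞-category $\mathrm{Mod}_T$ is pointed. Linearity says that $A\sqcup B\to A\times B$ is an equivalence for finitely generated free algebras. Both sides preserve sifted colimits, so it is an equivalence for all algebras.

The fold map therefore makes every $A$ a commutative monoid. The resulting operation on $\pi_0UA$ is a homomorphism for the group law coming from $\mathrm{Nil}_d$. By the Eckmann–Hilton argument the two operations agree. So the monoid is grouplike, and $\mathrm{Mod}_T$ is additive.

By (T2), $T\simeq T_A$ for a connective ring $A$. Conversely, every $T_A$ satisfies the linearity condition. Finally, by adjunction a map $\mathrm{Nil}_d\to T_A$ is the same as a ring map $\mathbb S_d\to A$. ∎

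## 3. Proof of Theorem A

**Proposition 3.1.** Simplicial sheaves of clones of class $\le d$, localized at the quasi-isomorphisms, form the ∞-category of hypercomplete $\mathcal T_d$-valued sheaves. The presentations correspond to the ring stacks equipped with a map from the constant presheaf $\mathbb S_d$.

*Proof.* By rigidification [HTT, 5.5.9.3, 4.2.4.4], simplicial presheaves with values in $V_d$, localized at the objectwise weak equivalences, give $\operatorname{Fun}(\mathcal C^{op},\mathrm{Ani}(V_d))$.

Hypersheafification of presheaves of spaces preserves finite products. Applied in each arity, it therefore reflects this ∞-category onto the hypercomplete sheaves. The maps that it inverts are the local weak equivalences [HTT, §6.5.2]. For simplicial groups these are the quasi-isomorphisms of sheafified Moore complexes. The natural map from a simplicial presheaf to its degreewise sheafification is one of them, so we may restrict to simplicial sheaves.

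Now apply Proposition 2.1. A simplicial sheaf is a presentation exactly when its hypersheafification takes linear values, so Proposition 2.2 gives the last assertion. ∎

For $d=\infty$ the ring $\mathbb S_d$ is initial. This defines $[R]$ and shows that every ring stack has a presentation. The equivalences are compatible with the inclusions $V_d\subset V_\infty$, since each is given by realization and hypersheafification in each arity.

To control length we truncate ideals. An ideal means the kernel of a map of clones. Intersections and preimages of ideals are ideals. So are their images under surjections, because congruences permute in a variety with group laws.

**Lemma 3.2.** Let $K$ be a simplicial ideal in a simplicial sheaf of clones $E$, and let $m\ge0$. There is a natural simplicial ideal $J^m(K)\subset K$ of $E$ with Moore complex
$$\cdots\to \mathrm N_{m+2}K\to \mathrm N_{m+1}K\to B_m\to0\to\cdots,\qquad B_m=d_0\mathrm N_{m+1}K .$$

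*Proof.* The subsheaf $B_m$ is an ideal of $E_m$, since $d_0:E_{m+1}\to E_m$ is surjective. Put
$$J_q=\{x\in K_q:\theta^*x\in B_m\text{ for all }\theta:[m]\to[q]\}.$$
This is a simplicial ideal. Note that all faces of an element of $B_m$ vanish.

If $q<m$ and $x\in J_q$, take $\theta$ surjective. Then $x$ is an iterated face of $\theta^*x$, so $x=0$.

If $q=m$, every $\theta\ne\mathrm{id}$ factors through a coface, so $J_m=B_m$.

If $q>m$ and $x\in \mathrm N_qK$, then $\theta^*x=0$ whenever $\theta$ omits some $i\ge1$. The only remaining case is $q=m+1$ and $\theta^*=d_0$, where $\theta^*x\in B_m$. Hence $\mathrm N_qJ=\mathrm N_qK$. ∎

*Proof of A(1).* If $E$ presents a ring $n$-stack with $n<\infty$, then $J^n(E)$ is acyclic. So $E/J^n(E)$ is a presentation of length $n$ of the same ring stack. ∎

This quotient does not increase the class. We have therefore also proved the following.

**Corollary 3.3.** A ring $n$-stack has a presentation of class $\le d$ if and only if it receives a ring map from $\mathbb S_d$. The presentation can then be chosen of length $n$.

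*Proof of A(2).* Simplicial sheaves of groups are locally fibrant. Limits and path objects of simplicial sheaves of clones are computed on the underlying simplicial sheaves. So these objects form a category of fibrant objects in the sense of [B], with quasi-isomorphisms and local fibrations. A map is a local fibration exactly when it is an epimorphism on $\mathrm N_q$ for all $q\ge1$.

In a category of fibrant objects, the mapping space from $S$ to $R$ in the localization is the nerve of the category $\mathsf{Span}$ of spans $S\leftarrow E\to R$ whose left leg is a weak equivalence [NSS, §3.6]. By Proposition 3.1,
$$|\mathsf{Span}|\simeq\operatorname{Map}([S],[R]).$$

Let $\mathsf{Span}^f$ be the full subcategory on the spans for which $E\to S\times R$ is a local fibration. The mapping path object gives a functor $\mathsf{Span}\to\mathsf{Span}^f$ with a natural map from the identity. Hence the inclusion of $\mathsf{Span}^f$ is a homotopy equivalence on nerves. This settles $n=\infty$.

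Let $1\le n<\infty$. For $E\in\mathsf{Span}^f$, put $K=\ker(E\to S\times R)$. For $q\ge n$, the sheaf $\pi_{q+1}(S\times R)$ vanishes and $\pi_qE\to\pi_q(S\times R)$ is injective. The long exact sequence gives $\pi_qK=0$. Thus $J^{n-1}(K)$ is acyclic, and
$$\rho(E)=E/J^{n-1}(K)$$
again lies in $\mathsf{Span}^f$.

The kernel of $\rho(E)\to S\times R$ has zero Moore complex in degrees $\ge n$, so $\rho(E)$ is an $n$-butterfly. The natural map $E\to\rho(E)$ shows that $\mathsf B_n(S,R)\subset\mathsf{Span}^f$ is a homotopy equivalence on nerves. ∎

Left legs of butterflies are trivial local fibrations, and these are stable under pullback. So the composite of butterflies $E'$ and $E$ is represented, naturally in both, by
$$\rho(E'\times_SE).\tag{4}$$
The fibre product lies in $\mathsf{Span}^f$. Indeed, an element of positive degree in either outer Moore complex lifts locally to an element with zero component in $S$ and in the other outer term.

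## 4. Proof of Theorem B

Call a clone **quadratic** if the following holds: whenever the variables are divided into three blocks, an operation that vanishes on setting any one block to zero is itself zero. Equivalently, the associated monad on groups is a quadratic functor.

By [BP] and [BJP, §2.3], quadratic clones are equivalent to square rings. Under this equivalence $T_e=T(1)$, with product $xy=y(x)$, and $T_{ee}=\ker(T(2)\to T(1)^2)$. There are natural exact sequences
$$0\to T_{ee}^{\binom k2}\to T(k)\to T_e^k\to0 .$$
Thus the nerve of a groupoid in sheaves of square rings is a presentation exactly when its $ee$-groupoid is contractible. So crossed square rings are precisely the quadratic presentations of length 1.

### 4.1. Existence

For a set $X$, let $Q_X$ be the clone of groups of class $\le2$ equipped with an $X$-indexed family of endomorphisms. If $L$ is the free monoid on $X$, then $Q_X(k)$ is the free group of class $\le 2$ on $\{1,\dots,k\}\times L$. This clone is quadratic, because a generator or a basic commutator involves at most two blocks of variables. It is the monoid square ring of [BJP].

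The map $X\to Q_X(1)\to\Omega^\infty Q_X^{st}$ induces a map from the free $E_1$-ring,
$$\mathbb S\langle X\rangle=\bigvee_L\mathbb S\longrightarrow Q_X^{st},$$
which is natural in $X$. By (2), the target is $\bigvee_L\mathbb S_2$. The summand indexed by a word $w$ maps by the class of $w\in Q_X(1)$, which is the unit of the corresponding summand of the target. So the map of spectra is a wedge of copies of $\mathbb S\to\mathbb S_2$. By (3), it induces a natural equivalence of rings
$$\tau_{\le1}\mathbb S\langle X\rangle\simeq\tau_{\le1}Q_X^{st}.\tag{5}$$

Let $\mathcal R$ be a ring 1-stack. Choose a coproduct $X$ of representable presheaves and a map $X\to\Omega^\infty\mathcal R$ that is objectwise surjective on $\pi_0$. It extends to $\mathbb S\langle X\rangle\to\mathcal R$. By (5) and adjunction we obtain a map
$$Q=Q_X\longrightarrow T_{\mathcal R}$$
of presheaves with values in $\mathcal T_\infty$. It is surjective on $\pi_0$ in arity 1, and hence in every arity by linearity of $T_{\mathcal R}$.

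The pullback $G=Q\times_{T_{\mathcal R}}Q$ is discrete, because $Q$ is discrete and $T_{\mathcal R}$ is 1-truncated. The Čech nerve is therefore the nerve of an ordinary groupoid $G\rightrightarrows Q$ in presheaves of clones. Its realization is $T_{\mathcal R}$.

The second and third cross-effects are the total fibres of the cubes obtained by setting blocks of variables to zero. They commute with pullbacks, and they are contractible for the linear theory $T_{\mathcal R}$. Hence $G$ is quadratic and $G_{ee}=Q_{ee}\times Q_{ee}$. Sheafifying gives a crossed square ring that presents $\mathcal R$.

For a sheaf of 1-truncated $H\mathbb Z$-algebras, which is the setting of [A1], one can instead take $Q$ to be the free ring on $X$. The same argument then produces a crossed bimodule.

### 4.2. Morphisms

By Theorem A, it suffices to identify 1-butterflies between crossed square rings with the butterflies of §1.3.

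Let $E_\bullet$ be a 1-butterfly, and put $E=E_0$. Since $\mathrm N_1E_\bullet=M_S\times M_R$, we have
$$E_1=E\times_{S\times R}(G_S\times G_R),\tag{6}$$
where the fibre product uses the source maps. Let $\kappa$ and $\iota$ be the restrictions of the target map to $M_S$ and $M_R$.

The left leg is a quasi-isomorphism that is surjective on $\mathrm N_1$. So it is also surjective in degree 0, and its kernel is acyclic. This says that
$$0\to M_R\to E\to S\to0$$
is exact in every arity. Left exactness of the third cross-effect shows that $E$ is quadratic, and then so is $E_1$ by (6).

The four product identities follow by applying the target map to products with identity arrows. The other identities follow because the legs commute with the target maps. So we obtain a butterfly.

Conversely, start with a butterfly. In each component, an element of $D=E\times_RG_R$ is uniquely of the form $x+m$, with $x\in E$ and $m\in M_R$. We claim that
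$$a:D\to E,\qquad a(x+m)=x+\iota(m),$$
is a map of square rings.

*Operations with values in the $ee$-component.* The map $\partial:(M_R)_{ee}\to R_{ee}$ is an isomorphism. By exactness, so is $(\pi,j):E_{ee}\to S_{ee}\times R_{ee}$. Both $\pi a=\pi\,\mathrm{pr}_1$ and $ja=t\,\mathrm{pr}_2$ are square ring maps. Hence $a$ preserves every operation with values in the $ee$-component. It also preserves $P$, because $P$ is additive and commutes with $\iota$.

*Addition.* By (1), $m+x'=x'+m+Pc$, where $c\in(M_R)_{ee}$ is a cross-effect of $m$ and $x'$. We have just seen that $\iota c$ is the corresponding cross-effect of $\iota m$ and $x'$. Therefore
$$a(x+m+x'+m')=x+x'+\iota m+\iota m'+P\iota c=x+\iota m+x'+\iota m'.$$

*Multiplication.* By (1) and the preceding steps, it suffices to check products of two elements of $E\cup M_R$. The map $a$ is the identity on $E$, and mixed products are preserved by the butterfly axioms. For $m,m'\in (M_R)_e$, the interchange law in the groupoid gives
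$$mm'=(m\circ1_0)(1_{\partial m'}\circ m')=(m\,1_{\partial m'})\circ(1_0\,m')=m\,\partial m'.$$
So $\iota(mm')=\iota(m\,j\iota m')=\iota(m)\iota(m')$. This proves the claim.

The same proof applies to $\kappa$. Moreover, $\kappa(l)$ and $\iota(m)$ commute additively, because their cross-effect is killed by both $\pi$ and $j$.

Now define $E_1$ by (6), with target map $(x,l,m)\mapsto x+\kappa l+\iota m$. This is a composite of the two square ring maps just constructed. Since the images of $\kappa$ and $\iota$ commute, it is an action of the groupoid $G_S\times G_R$ on $E$.

The action groupoid has Moore complex $M_S\times M_R\to E$. Its projection to $S_\bullet$ is surjective, with acyclic kernel $M_R\to\ker\pi$. So it is a 1-butterfly.

The two constructions are mutually inverse. By (6), a map of spans is a map of the objects $E$ commuting with the four arrows, and it is invertible by the five lemma. This identifies the groupoids of morphisms.

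Finally, the ideal divided out in (4) is, in degree 0, the image of $(\iota',\kappa):M_S\to E'\times_SE$. This gives the composition formula. The associativity and unit constraints are transported from ring stacks along the equivalences of morphism groupoids. The associated stack and butterfly constructions commute with restriction to $\mathcal C/U$. ∎

## 5. Proof of Theorem C

The ring $\tau_{\le n}\mathbb S$ is initial among connective $n$-truncated rings. By Corollary 3.3, it suffices to prove the following.

**Theorem 5.1.** An $E_1$-ring map $\mathbb S_d\to\tau_{\le n}\mathbb S$ exists if and only if $d\ge2^{\varphi(n)}$.

### 5.1. Classical input

Let $\gamma^p_m$ be the mod $p$ (Zassenhaus) lower central series. It satisfies $\gamma_m\subset\gamma_m^p$. By the theorems of Magnus–Witt and Zassenhaus, $\gamma_mF/\gamma_{m+1}F$ is the $m$-th Lie power of $F^{ab}$, which is torsion-free, and $\gamma^p_mF/\gamma^p_{m+1}F$ is the $m$-th restricted Lie power of $F^{ab}/p$. Denote the associated spectra by $L_m$ and $L^p_m$. They are $H\mathbb Z$-modules.

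The next lemma is classical; compare [DP].

**Lemma 5.2.** The spectrum $L^p_m$ vanishes unless $m$ is a power of $p$. For $m\ge2$, the 2-localization of $L_m$ is a wedge of suspensions of $H\mathbb F_2$, and it vanishes unless $m$ is a power of 2.

*Proof.* Let $\Phi$ be an $m$-th Lie power or restricted Lie power over a ring $k$. By (2), the functor
$$V\mapsto\pi_*\Phi(V\otimes\tilde k[-])^{st}$$
on finitely generated free modules preserves direct sums, and so is additive. It sends multiplication by $\lambda$ to multiplication by $\lambda^m$. Hence $(1+\lambda)^m-1-\lambda^m$ acts as zero.

For $k=\overline{\mathbb F}_p$ this forces vanishing unless $m$ is a power of $p$. By base change, the same holds over $\mathbb F_p$.

For $k=\mathbb Z$, the number $2^m-2$ acts as zero. So 2 kills the 2-local homotopy of the $H\mathbb Z$-module $L_m$. If $m$ is not a power of 2, then $L_m/2=0$ by the previous case, and this homotopy vanishes. ∎

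Each homotopy group of $L_m$ is attained at a finite stage of stabilization [DP], and is therefore finitely generated. Hence $I_d$ is of finite type.

Write $\operatorname{Ext}^{s,t}_p$ for the cohomology of the mod $p$ Steenrod algebra. We use three published results.

**(I)** Put $Z^s=(\gamma^p_{p^s}F)^{st}$, so that $Z^0=\mathbb S$. For a connective spectrum $X$ of finite type, the homotopy spectral sequence of the tower $Z^\bullet\wedge X$ agrees from $E_2$ on with the mod $p$ Adams spectral sequence [6A].

It follows that each $Z^{s+1}\to Z^s$ is zero in mod $p$ homology. To see this, take $X=H\mathbb F_p$ and let $D^s$ be the image of $H_*Z^{s+1}\to H_*Z^s$. The $E_2$-term consists only of the image of $\pi_0X$. So the derived couple shows that every $D^{s+1}\to D^s$ is injective. Also $D^0=0$, since $Z^0/Z^1=H\mathbb F_p$.

**(II)** The vanishing theorem [R, Theorem 3.4.5]. Suppose $\operatorname{Ext}_p^{s,s+k}\ne0$ with $s,k>0$.

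* If $p=2$, then $k\ge2s-\epsilon$, where $\epsilon=1,1,2,3$ for $s\equiv0,1,2,3\pmod4$.
* If $p$ is odd, then $k\ge2(p-1)s-\epsilon$, where $\epsilon=2$ if $p\mid s$ and $\epsilon=1$ otherwise.

**(III)** For every positive $k\equiv1,2,3,7\pmod8$, there is a nonzero element of $\pi_k\mathbb S_{(2)}$ of Adams filtration $\varphi(k)$. For $k=8i+1,8i+2,8i+3$, these are detected by $P^ih_1$, $P^ih_1^2$ and $P^ih_0^2h_2$. For $k=8i-1$, the tower detecting the image of $J$ ends in filtration $4i$. See [DM, Theorem 1.1] and [BR, §1].

We have $\varphi(k)\ge k/2$, by inspection of $0\le k\le7$ and periodicity. We claim that for $k>0$,
$$\operatorname{Ext}^{s,s+k}_p\ne0\quad\Longrightarrow\quad p^s\le2^{\varphi(k)}.\tag{7}$$
We may assume $s>0$. For $p=2$, the number $2s-\epsilon$ is the $s$-th positive integer congruent to 1, 2, 3 or 7 modulo 8, so $s\le\varphi(k)$.

For odd $p$, use $2^{p-1}\ge\frac43p$. If $p\nmid s$, then $\varphi(k)\ge(p-1)s$, which suffices. If $p\mid s$, then $\varphi(k)\ge(p-1)s-1$, and the missing factor is supplied by $(4/3)^s\ge2$.

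### 5.2. The upper bound

Since $\mathbb S_{d'}$ maps to $\mathbb S_d$ for $d'\ge d$, we may assume $d=2^{\varphi(n)}$.

*Step 1: a unital map of spectra.* By (3), $I_d$ has a cell structure with finitely many cells in each dimension, all of positive dimension. Let $Y$ be its $n$-skeleton, and let $u:Y\to I_d\to\mathbb S$ be the composite. The group $[Y,\mathbb S]=\pi_0DY$ is finite, where $DY$ is the Spanier–Whitehead dual.

Fix a prime $p$, and let $s$ be least with $p^s>d$. No integer $m$ with $d<m<p^s$ is a power of $p$. So Lemma 5.2 gives $(\gamma^p_{d+1}F)^{st}\simeq Z^s$. Thus $u$ factors through $Z^s$, and by (I) it has Adams filtration at least $s$.

Consider the Adams spectral sequence of $DY$. Filtering by cells, its term $E_2^{r,r}$ is built from subquotients of the groups $\operatorname{Ext}_p^{r,r+k}$ with $1\le k\le n$. By (7), these vanish for all $r\ge s$. By convergence, $u$ is zero at $p$. This holds for every $p$, so $u=0$.

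The cofibre $I_d/Y$ is $(n+1)$-connective. Hence $I_d\to\mathbb S\to\tau_{\le n}\mathbb S$ is null. A nullhomotopy gives a map of spectra under $\mathbb S$,
$$v:\mathbb S_d\to\tau_{\le n}\mathbb S.$$

*Step 2: a ring map.* Let $A$ be the free $E_1$-ring on the unital spectrum $\mathbb S\to\mathbb S_d$. It has the James filtration [SS, proof of Lemma 6.2], with
$$A_1=\mathbb S_d,\qquad A_r/A_{r-1}\simeq(\Sigma I_d)^{\wedge r}.$$
By (3), $\Sigma I_d$ is $(\varphi(n)+2)$-connective. Since $2\varphi(n)\ge n$, the cofibre $A/A_1$ is $(n+4)$-connective. So $\mathbb S_d\to A$ is an equivalence after $n$-truncation.

The counit $A\to\mathbb S_d$ is a ring map and a retraction of this inclusion. It therefore induces an equivalence of rings $\tau_{\le n}A\simeq\tau_{\le n}\mathbb S_d$. By freeness, $v$ extends to a ring map $A\to\tau_{\le n}\mathbb S$. The required ring map is
$$\mathbb S_d\to\tau_{\le n}\mathbb S_d\simeq\tau_{\le n}A\to\tau_{\le n}\mathbb S .$$

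### 5.3. The lower bound

Put $f=\varphi(n)$, suppose $1\le d<2^f$, and localize at 2. By (III), there is a nonzero $\alpha\in\pi_k\mathbb S$ of Adams filtration $f$, with $1\le k\le n$. We show that $\alpha$ maps to zero in $\mathbb S_d$. This rules out even a unital map of spectra $\mathbb S_d\to\tau_{\le n}\mathbb S$.

Let $\bar H$ be the fibre of $\mathbb S\to H\mathbb F_2$, and write $\bar H^r$ for its smash powers. Then $\alpha$ lifts to $\pi_k\bar H^f$.

Let $W$ be the fibre of $\mathbb S_d\to\mathbb S_1=H\mathbb Z$. It is filtered with layers $L_2,\dots,L_d$. By Lemma 5.2, at most $f-1$ layers are nonzero, and each is an $H\mathbb F_2$-module. For such a module $L$, the map $\bar H\wedge L\to L$ is null. Induction on the number of layers shows that
$$\bar H^{f-1}\wedge W\to W\quad\text{is null}.\tag{8}$$

The map $\bar H\wedge H\mathbb Z\to H\mathbb Z$ becomes null in $H\mathbb F_2$, so it factors through multiplication by 2. The integral homology of $\bar H$ is free of rank one in degree 0 and is killed by 2 in positive degrees. By the Künneth theorem, the same holds for $\bar H^{f-1}$. Since $k>0$, it follows that
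$$\pi_k(\bar H^f\wedge H\mathbb Z)\to\pi_k(\bar H^{f-1}\wedge H\mathbb Z)\quad\text{is zero}.\tag{9}$$

Map the lift of $\alpha$ to $\bar H^f\wedge\mathbb S_d$, and then to $\bar H^{f-1}\wedge\mathbb S_d$. By (9), the result lifts to $\bar H^{f-1}\wedge W$. By (8), its image in $\mathbb S_d$ is zero. This proves Theorem 5.1 and Theorem C. ∎

The bound also has a formulation that does not mention clones.

**Corollary 5.3.** The functor $\Omega^\infty$ on connective $n$-truncated spectra lifts to the ∞-category of simplicial groups of class $\le d$ if and only if $d\ge2^{\varphi(n)}$.

*Proof.* Put $A=\tau_{\le n}\mathbb S$. By (T1) and (T2), ring maps $\mathbb S_d\to A$ correspond to such lifts on connective $A$-modules. Connective $n$-truncated spectra are canonically $A$-modules, so a lift on modules gives a lift on them. Conversely, a lift on connective $n$-truncated spectra gives one on finitely generated free $A$-modules. This extends to all connective $A$-modules by sifted colimits. Now apply Theorem 5.1. ∎
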